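\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
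\DeclareMathOperator{\sdim}{sdim}

\title[Periplectic flag supervarieties]{Cohomology of the structure sheaf of periplectic flag supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the coherent cohomology of the structure sheaf of every complex periplectic partial flag supervariety. It is a sum of at most two tensor products, in which one factor comes from the singular cohomology of a compact homogeneous space and the other is a representation whose composition factors we list in every degree. The case of maximal isotropic Grassmannians is due to Sam and Snowden. Two features of that case, semisimplicity and freeness over the invariants, are shown to fail in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bV$ be a complex super vector space of dimension $n|n$ with a nondegenerate odd symmetric form, and let $G$ be the periplectic supergroup preserving the form. Following their work on super Grassmannians \cite{SS1}, Sam and Snowden \cite[Theorem 5.1]{SS2} computed $\rH^*(X,\cO_X)$ when $X$ is a Grassmannian of \emph{maximal} isotropic subspaces. The invariants form the singular cohomology ring of a symplectic or orthogonal Grassmannian. The whole cohomology is free over this ring, on a semisimple representation built from determinantal syzygies. In this article we treat isotropic flags of arbitrary type, that is, $G/P$ for every parabolic subgroup $P$ defined by a cocharacter.

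The Borel--Weil--Bott theorem for typical weights \cite{Pe} does not apply to the structure sheaf. For the general linear supergroup, some partial flag supervarieties are treated in \cite{Sa2}. A paper of Pal on flag supervarieties and compositional varieties, listed as forthcoming in \cite{BGJRS}, was not available to us. The structure sheaf is treated in \cite{GGNW} for one distinguished parabolic subalgebra of each classical simple Lie superalgebra, but the periplectic case is left open there beyond rank three; see also \cite{GN}. Euler characteristics of line bundles on periplectic flag supervarieties are used in \cite{IRS}.

Our answer has the following shape. Let $X$ parametrize isotropic flags of dimensions $r_1|s_1<\dots<r_k|s_k$, and let $p$ and $-q$ be the largest and smallest of the numbers $0,r_1-s_1,\dots,r_k-s_k$. Unless $X$ is ``special'' ($n-r_k-s_k$ even and $r_k-s_k=-q$), there is an isomorphism of graded representations
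\[
\rH^*(X,\cO_X)\cong \rH^*_{\sing}(\Sp(\ell)/K)\otimes E .
\]
Here $K$ is a compact group read off from the Levi subgroup, while $\ell$ and $E$ depend only on $n,p,q$. The composition factors are given by a formula without signs,
\[
\sum_i t^i[\rH^i(X,\cO_X)]=\sum_{(a,b)}t^{e(a,b)}\,\mathsf P_{l(a,b)}(t)\,[L(a,b)],
\]
where $\mathsf P_l$ is the Poincar\'e polynomial of $\Sp(l)/K$ and the highest weight of $L(a,b)$ has at most three distinct entries. For special flags there is an equally explicit answer with a second summand. The precise statements are Theorems~\ref{thm:core}, \ref{thm:main} and~\ref{thm:mono}. The last of these also describes products, for a class of flags that includes all isotropic Grassmannians, and it contains the theorem of Sam and Snowden.

One might hope that their description holds unchanged for all $X$. It does not. Freeness over the invariants already fails for some non-maximal Grassmannians (Remark~\ref{rmk:compare}), and semisimplicity fails for some two-step flags (Proposition~\ref{prop:nonss}).

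Our proof does not use splitting rings or rational singularities. We build a flag one line at a time, which expresses the cohomology as a word in two families of induction functors. A few relations reduce each word to a normal form, and translation functors compute the composition factors of the normal form. Induction through maximal parabolic subgroups is a method of Gruson and Serganova \cite{GS}, and our commutation relations are the reflections used in \cite{Pe}. The translation functors are those of \cite{BDE}. Our way of using them to constrain weight diagrams is modeled on the work of Entova-Aizenbud and Serganova \cite{ES} on the Duflo--Serganova functor. The comparison of the cohomology of $P$ with that of $G$ appears in \cite{GGNW}.

The article is organized as follows. \S\ref{s:ind} introduces the induction functors, and \S\ref{s:trans} relates them to translation functors. In \S\ref{s:core} we compute the composition factors of the normal forms. In \S\ref{s:flag} we reduce every flag supervariety to these and prove the main theorems.

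Two questions remain open. For general flags we do not determine the ring structure of $\rH^*(X,\cO_X)$, and we do not determine all of the extensions between the composition factors of $E$.

\section{Induction functors}\label{s:ind}

\subsection{Conventions}

Let $V$ be a complex vector space of dimension $n$, let $\bV=V\oplus V^*$ with $V$ even, and let $G=G_n$ be its periplectic supergroup. The even subgroup is $\GL(V)$. The odd part of the Lie superalgebra $\mathfrak g$ consists of pairs $(f,g)$, where $f\colon V\to V^*$ is skew-symmetric and $g\colon V^*\to V$ is symmetric. The determinant of $V$ extends to a character of $G$, and we write $R_y=R^n_y$ for $\det^y$.

We identify each representation with its parity shift. This loses nothing for $\rH^*(X,\cO_X)$, since the scalar $\sqrt{-1}\in\GL(V)$ acts there as the parity operator.

Let $\cC_n$ be the bounded derived category of finite-dimensional representations of $G_n$. We write $t^iM$ for $M[-i]$, and $M\sim M'$ if $M\cong t^iM'$ for some $i$. We put $[M]=\sum_i t^i[\rH^i(M)]$, and let $[M:L]\in\bZ[t^{\pm1}]$ be the coefficient of a simple module $L$. The symbol $\Ind_P^G$ denotes derived induction, i.e., $\RG(G/P,-)$ applied to the associated bundle.

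Suppose that $P=H\ltimes P_u$, and that a central cocharacter of $H$ has positive weights on $\operatorname{Lie}(P_u)$. If it acts with weight $d$ on a complex $Y$ of $H$-modules, then the Hochschild--Serre spectral sequence gives
\begin{equation}\label{eq:HS}
\rH^*(P,Y)=\rH^*(H,Y)\ \text{ if } d=0,\qquad \rH^*(P,Y)=0\ \text{ if } d<0 .
\end{equation}

\subsection{Semi-invariants}

For $M\in\cC_n$ put
\[
\Phi(M)=\bigoplus_{i,y}\Hom(t^iR_y,M).
\]
We call $i$ the degree and $y$ the weight. This is a module over $\Lambda_n=\Phi(\bC)$. The relative Chevalley--Eilenberg complex of a one-dimensional representation has zero differential (see \cite[\S 2]{BKN}). Thus $\Lambda_n$ is the ring of $\GL(V)$-semi-invariant polynomials in $(f,g)$, up to signs in the product that play no role. The same description applies to any supergroup with reductive even part.

Write $\det(x-fg)=\sum_i\chi_ix^{n-2i}$. Then $\chi_i$ has degree $4i$ and weight $0$, and $\det g$ has degree $n$ and weight $-2$. For $n$ even, $\Pf=\Pf(f)$ has degree $n/2$ and weight $1$, and $\chi_{n/2}=\Pf^2\det g$. For $n=0$ we take $\Pf$ and $\det g$ to be identity maps.

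\begin{lemma}\label{lem:Lambda}
For $n>0$, the ring $\Lambda_n$ is the polynomial ring on $\det g$, the $\chi_i$ with $0<2i<n$, and, if $n$ is even, $\Pf$. Its weight zero part is $\Lambda^0_n=\bC[\chi_1,\dots,\chi_{\lfloor n/2\rfloor}]$.
\end{lemma}

\begin{proof}
After inverting $\det g$ we may restrict to $g=1$, and the claim becomes the classical description of the semi-invariants of the orthogonal group on skew-symmetric matrices. No denominators occur, because the generators other than $\det g$ remain algebraically independent on $\det g=0$.
\end{proof}

Put $K_i=\Cone(\chi_i\colon t^{4i}\bC\to\bC)$. It has trivial cohomology in degrees $0$ and $4i-1$, and no other cohomology.

\begin{lemma}\label{lem:formal}
Suppose that every composition factor of $\rH^*(M)$ is a character.
\begin{enumerate}
\item If $\Phi(M)$ is free over $\Lambda_n$, then a homogeneous basis gives an isomorphism $M\cong\bigoplus t^iR_y$.
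\item If $n>0$ is even and $\Phi(M)$ is free over $\Lambda_n/(\Pf)$, then $M\cong\bigoplus t^iR_y\otimes\Cone(\Pf\colon t^{n/2}R_1\to R_0)$.
\end{enumerate}
In both cases $(i,y)$ runs over the degrees and weights of the basis.
\end{lemma}

\begin{proof}
A basis element is a map $t^iR_y\to M$. In (b) it is killed by $\Pf$, so it extends to the cone. The sum of these maps induces an isomorphism on $\Phi$. If its cone were nonzero, then the lowest cohomology group of the cone would contain a character, giving a nonzero element of $\Phi$.
\end{proof}

\subsection{The functors $D_j$ and $U_j$}\label{ss:DU}

Let $P_+$ and $P_-$ be the stabilizers of an even and an odd line in $\bV$. Both have Levi subgroup $\GL(1)\times G_{n-1}$. Correspondingly $V=\epsilon\oplus V'$, where $\epsilon$ is a character of $\GL(1)$; the even line is $\epsilon$ and the odd line is $\epsilon^{-1}$. Define $D_j,U_j\colon\cC_{n-1}\to\cC_n$ by
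\[
D_jM=R_{-1}\otimes\Ind_{P_+}^G(\epsilon^{j+1}\boxtimes M),\qquad
U_jM=R_{1}\otimes\Ind_{P_-}^G(\epsilon^{j}\boxtimes M).
\]
A \emph{word} is a composite of these functors, and its \emph{first} letter is the rightmost one. Tensoring with $R_1$ raises all subscripts by one. By \eqref{eq:HS}, the restriction of $\chi_i$ to $P_\pm$ is inflated from $G_{n-1}$. So every word $F$ satisfies
\begin{equation}\label{eq:proj}
F(K_i\otimes M)\cong K_i\otimes FM .
\end{equation}

The variety underlying $G/P_\pm$ is $\mathbf P^{n-1}$. The associated graded of the structure sheaf is $\bigwedge\xi_\pm$, where $\xi_+$ has fiber $\epsilon\otimes V'$ and $\xi_-=\cO(-1)\otimes V^*$. Serre duality \cite{OP} on $G/P_+$, whose dualizing sheaf comes from $(\det V')^{-2}$, gives
\begin{equation}\label{eq:serre}
(D_jM)^*\cong t^{1-n}D_{-j}(M^*).
\end{equation}

Think of $D_j$ as a step from $j+1$ to $j$, and of $U_j$ as a step from $j$ to $j+1$. A word is a \emph{path} if its steps, read from right to left, fit together. If $w$ is a path from $z$ to $0$, then induction in stages gives
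\begin{equation}\label{eq:path}
w(R_z\otimes M)=\Ind_P^G M .
\end{equation}
Here $P$ stabilizes an isotropic flag with one-dimensional successive quotients. The superdimensions of its members are the vertices of the path, listed from $0$ to $z$.

\begin{lemma}\label{lem:center}
The scalars in $\GL(V)$ act with weights $\ge0$ on the cohomology of $D_0\cdots D_{d-1}R^m_d$, and with weights $\le0$ on that of $U_{-1}\cdots U_{-d}R^m_{-d}$. In both cases the weight zero part is $\bC$, in degree $0$. If $m>0$, all weights on the cohomology of $U_{-1}\cdots U_{-d}R^m_{-d-1}$ are negative.
\end{lemma}

\begin{proof}
Use \eqref{eq:path}. The odd conormal bundle of $G/P$ is a subbundle of the trivial bundle $\bigwedge^2V$ in the first case, and of $\Sym^2V^*$ in the others. In the last case the scalars act on the line bundle with weight $-m$.
\end{proof}

\subsection{Basic results}

\begin{proposition}\label{prop:comm}
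We have $D_jD_j=U_jU_j=0$, and isomorphisms of functors
\[
D_jD_i\cong t\,D_iD_j\ \ (i<j),\qquad U_iU_j\cong t\,U_jU_i\ \ (i<j),\qquad D_iU_j\cong U_jD_i\ \ (i\ne j).
\]
\end{proposition}

\begin{proof}
Induce in stages through the stabilizer of a two-dimensional isotropic subspace. Up to a fixed twist, $D_iD_j$ is induced from the character $(i+2,j+1)$ of a Borel subgroup of $\GL(2)$. This is a line bundle of degree $j-i-1$ on $\mathbf P^1$. Similarly, $U_iU_j$ is induced from $(i-1,j)$, of degree $i-j-1$. Bott's theorem for $\mathbf P^1$ gives the claims about like letters.

The functors $D_iU_j$ and $U_jD_i$ are induced from two-dimensional representations of $\GL(1|1)$, which come from opposite Borel subgroups. Both have weights $\epsilon_1^i\epsilon_2^j$ and $\epsilon_1^{i+1}\epsilon_2^{j+1}$, where the standard representation has weights $\epsilon_1$ and $\epsilon_2^{-1}$. The center acts with weight $i-j\neq0$, so both are simple, and hence isomorphic.
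\end{proof}

\begin{proposition}\label{prop:cones}
We have the following:
\begin{enumerate}
\item $D_jR^{m}_{j+1}\cong R^{m+1}_j$ if $m$ is even.
\item $D_jR^{m}_{j+1}\cong\Cone(\Pf\colon t^{(m+1)/2}R^{m+1}_{j+1}\to R^{m+1}_j)$ if $m$ is odd.
\item $U_jR^{m}_j\cong\Cone(\det g\colon t^{m+1}R^{m+1}_{j-1}\to R^{m+1}_{j+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n=m+1$. After twisting, we must compute $\Ind_{P_\pm}^G\bC$. For $h>0$, the bundle $\bigwedge^h\xi_+=\det V\otimes\Omega_{\mathbf P}^{n-1-h}(n-2h)$ is acyclic unless $n=2h$, in which case its cohomology is $\det V$ in degree $h-1$. The bundle $\bigwedge^h\xi_-$ is acyclic for $0<h<n$, and for $h=n$ its cohomology is $(\det V)^{-2}$ in degree $n-1$.

This proves (a). By Lemma~\ref{lem:Lambda}, the complexes in (b) and (c) are cones of scalar multiples of the stated maps. The scalars are nonzero, because $\rH^*(P_+,\det^{-1})$ and $\rH^*(P_-,\det^2)$ vanish by \eqref{eq:HS}.
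\end{proof}

We say that a functor \emph{inverts} a map if it carries it to an isomorphism.

\begin{corollary}\label{cor:moves}
We have the following:
\begin{enumerate}
\item $U_j$ inverts $\det g\colon t^mR^m_{j-1}\to R^m_{j+1}$. If $m$ is even, then $D_j$ and $D_{j+1}$ invert $\Pf\colon t^{m/2}R^m_{j+1}\to R^m_j$. If $m$ is odd, then $D_jR^m_j=0$.
\item If $m$ is even, then $D_{j-1}U_jR^m_j\sim D_{j-1}D_{j+1}R^m_j\sim U_jD_{j+1}R^m_j$.
\item If a word $F$ inverts the Pfaffian maps from $R^{2l+2}_{j+1}$ to $R^{2l+2}_j$ and from $R^{2l+2}_j$ to $R^{2l+2}_{j-1}$, then $FU_jD_jR^{2l}_{j+1}\cong K_{l+1}\otimes FR^{2l+2}_{j+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For $m>0$ the cones of the two maps are $U_jR_j^{m-1}$ and $D_jD_{j+1}R^{m-2}_{j+2}$. For $m$ odd we have $R^m_j=D_jR^{m-1}_{j+1}$. Now use Proposition~\ref{prop:comm}.

(b) By (a), $D_{j\pm1}R^m_j\sim R^{m+1}_{j\pm1}$. Apply $D_{j-1}$ or $D_{j+1}$ to Proposition~\ref{prop:cones}(c). Each of them kills one of the two terms.

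(c) The complex $U_jD_jR^{2l}_{j+1}=U_jR_j^{2l+1}$ is the cone of $\det g$. After applying $F$, we may replace $\det g$ by $\det g\cdot\Pf^2=\chi_{l+1}$. Then use \eqref{eq:proj}.
\end{proof}

\begin{proposition}\label{prop:split}
Let $m$ be even, and put $M_0=D_zR^{m+1}_{z+1}$ and $M_1=t^{m/2+1}D_{z-1}R^{m+1}_z$. Then
\[
D_zU_zR^m_z\cong M_0\oplus t^mM_1,\qquad t^{m/2}D_zU_zR^m_{z-1}\cong t^mM_0\oplus M_1 .
\]
\end{proposition}

\begin{proof}
We may take $z=0$. We first check that all composition factors are characters. The complex $D_0U_0R_0^m$ is built from $D_0R_1^{m+1}$ and $D_0R^{m+1}_{-1}\sim D_0D_{-1}R^m_0\sim D_{-1}R^{m+1}_0$, to which Proposition~\ref{prop:cones}(b) applies. Next, $D_0U_0R^m_{-1}\sim D_0U_0R^m_1$. For $m>0$, the cone of the Pfaffian map from this complex to the previous one is
\[
D_0U_0D_0D_1R_2^{m-2}\sim K_{m/2}\otimes D_0R_1^{m+1},
\]
by Corollary~\ref{cor:moves}. Its composition factors are again characters.

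Both complexes are induced from the stabilizer of a flag of dimensions $1|0<1|1$. By \eqref{eq:HS}, we may compute $\Phi$ on the product of $G_m$ and a Borel subgroup of $\GL(1|1)$. The latter has one odd coordinate $g_1$, of weight $-1$. Write $(f_0,g_0)$ for the odd coordinates of $G_m$. Then $\Pf$ restricts to $0$, each $\chi_i$ restricts to $\chi_i$, and $\det g$ restricts to $\pm g_1^2\det g_0$.

The weight $y$ part of $\Phi(D_0U_0R^m_x)$ is zero for $y>0$. For $y\le 0$ it is $g_1^{-y}$ times the weight $y-x$ part of $\Lambda_m$. By Lemma~\ref{lem:Lambda}, this module is free over $\Lambda_{m+2}/(\Pf)=\Lambda_m^0[\det g]$. A basis is $\{1,\ g_1\Pf(f_0)\det g_0\}$ for $x=0$, and $\{\Pf(f_0),\ g_1\}$ for $x=-1$. Now apply Lemma~\ref{lem:formal}(b) and Proposition~\ref{prop:cones}(b).
\end{proof}

\section{Translation functors}\label{s:trans}

\subsection{Background}

We recall some results of \cite{BDE}. A simple $G_n$-module is determined by its $\GL(V)$-constituent of smallest degree, and this may have any highest weight $\lambda_1\ge\dots\ge\lambda_n$. We encode $\lambda$ by the set $S=\{\lambda_i+n-i\}$, and denote the simple module by $L(S)$. For instance, $R_y=L([y,y+n-1])$.

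A \emph{peak} of $S$ is an element $j\in S$ with $j-1\notin S$. A peak of a complex is a peak of some composition factor of its cohomology. For a set $S$ of size $n-1$, put
\[
S\langle j\rangle=\{s\in S\mid s\le j-2\}\cup\{j\}\cup\{s+2\mid s\in S,\ s\ge j-1\}.
\]
Every set with a peak at $j$ has this form.

We have $\mathfrak{gl}(\bV)=\mathfrak g\oplus\mathfrak g^*$, the two summands being dual under the supertrace form. For dual bases $\{x\}$ and $\{x^*\}$, the invariant tensor $\Omega=2\sum x\otimes x^*$ acts on $M\otimes\bV$ for every $\mathfrak g$-module $M$. Twisting $M$ by $R_1$ adds $1$ to $\Omega$. Let $\Theta_jM$ be the generalized $j$-eigenspace of $\Omega$. The functor $\Theta_j$ is exact, and has the following properties.
\begin{itemize}
\item[(T1)] $\Theta_jL(S)\neq0$ if and only if $j$ is a peak of $S$.
\item[(T2)] $[M:L(S\langle j\rangle)]=[\Theta_jM:L(S\langle j\pm1\rangle)]$, for either sign.
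\end{itemize}
For (T1), see \cite[Corollary 8.2.2]{BDE}. Property (T2) holds because $\Theta_{j+1}$ is left adjoint to $\Theta_j$ and carries the projective cover of $L(S\langle j\pm1\rangle)$ to that of $L(S\langle j\rangle)$ \cite[\S 7.2]{BDE}.

\subsection{Translation and induction}

Let $P$ be the stabilizer of an isotropic flag, with Levi subgroup $H$. Adding the orthogonal complements gives a strictly increasing filtration $F_\bullet$ of $\bV$. Let $Y$ be an $H$-module and $\mathcal Y$ the associated bundle on $G/P$. The sheaf $\mathcal Y\otimes\bV$ is filtered by the bundles associated to $Y\otimes F_i$. Let $\Omega_H$ be the part of $\Omega$ coming from $\operatorname{Lie}(H)$.

\begin{lemma}\label{lem:kappa}
The operator $\Omega$ preserves this filtration. On the $i$th graded piece it is induced by $\Omega_H+\kappa_i$, where $\kappa_i=\sdim F_i-1$ if $F_i$ is isotropic, and $\kappa_i=\sdim F_i$ otherwise.
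\end{lemma}

\begin{proof}
Since $\Omega$ is an equivariant differential operator, it suffices to evaluate at the base point. Choose a basis $e_1,\dots,e_n$ of $V$ adapted to the flag, and a basis $\{x\}$ of weight vectors. At the base point, the nilradical of $\operatorname{Lie}(P)$ contributes $0$, and $\operatorname{Lie}(H)$ contributes $\Omega_H$.

For $x$ in the opposite nilradical, write $x\otimes1=x_{\rm tot}-1\otimes x$, where $x_{\rm tot}$ is the action on $\mathcal Y\otimes\bV$. The operator $x_{\rm tot}$ preserves the filtration, and $x^*F_i\subset F_{i-1}$. What remains on the graded pieces is the sum of the operators $\pm2x^*x$ on $\bV$, which are diagonal.

A root vector that takes a basis vector $e$ to a multiple of a basis vector $e'$, not dual to $e$, contributes $-(-1)^{|e'|}$ to the eigenvalue on $e$. The root vector taking $e_h^*$ to $e_h$ contributes $-2$, and no root vector takes $e_h$ to $e_h^*$. So for $e\in F_i\setminus F_{i-1}$, each $e'\notin F_i$ contributes $-(-1)^{|e'|}$, with an additional $-1$ if $e'$ is dual to $e$. Since $\sdim\bV=0$, the sum is $\kappa_i$.
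\end{proof}

\begin{proposition}\label{prop:leibniz}
Suppose that $j$ is not a peak of $M\in\cC_{n-1}$.
\begin{enumerate}
\item If $i\ne j$, then $j$ is not a peak of $D_iM$. There is a long exact sequence
\[
\cdots\to\rH^h(D_{j+1}M)\to\Theta_j\rH^h(D_jM)\to\rH^h(D_{j-1}M)\to\cdots.
\]
\item If $i\neq j\pm1$, then $j$ is not a peak of $U_iM$. We have $\Theta_j\rH^*(U_{j\pm1}M)\cong\rH^*(U_jM)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constants in Lemma~\ref{lem:kappa} are $(0,1,0)$ for $P_+$ and $(-2,-1,0)$ for $P_-$. Let $\bV'$ be the standard representation of $G_{n-1}$, and let $\Omega'$ be the operator on $M\otimes\bV'$. The three graded pieces for $D_iM\otimes\bV$ compute $D_{i+1}M$, $D_i(M\otimes\bV')$ and $D_{i-1}M$. Taking the twist into account, $\Omega$ acts on them by $i$, $\Omega'$ and $i$. The pieces for $U_iM\otimes\bV$ compute $U_{i-1}M$, $U_i(M\otimes\bV')$ and $U_{i+1}M$, and $\Omega$ acts by $i-1$, $\Omega'$ and $i+1$. Pass to generalized $j$-eigensheaves. The middle piece becomes an exact complex by (T1).
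\end{proof}

\subsection{Removing a peak}

\begin{lemma}\label{lem:far}
Let $S$ have size $n-1$. Then $D_jL(S)\cong L(S\cup\{j\})$ for $j\ll0$, and $D_jL(S)\cong t^{n-1}L(S\cup\{j\})$ for $j\gg0$. For $j\ll0$ we also have
\[
[U_jL(S)]=t^{n-1}\big([L(S\cup\{j-1\})]+[L(S\cup\{j+1\})]\big).
\]
\end{lemma}

\begin{proof}
By Bott's theorem, $D_jL(S)$ is concentrated in the stated degree. Its $\GL(V)$-constituents correspond to the sets $S'\cup\{j+h\}$, where $0\le h<n$ and $S'$ runs over the $\GL(V')$-constituents of $L(S)\otimes\bigwedge^hV'$. The one of smallest degree is $S\cup\{j\}$, so we only need to prove simplicity. By \eqref{eq:serre} we may assume $j\ll0$.

Let $L(S'\cup\{j+h\})$ be a composition factor. It has a peak at $j+h$, so $h=0$ by Proposition~\ref{prop:leibniz}(a). Hence $\GL(1)$ has a nonzero weight $j$ space in every composition factor. But the weight $j$ space of $D_jL(S)$ is a $G_{n-1}$-module with the character of $R_{-1}\otimes L(S)$, and so it is simple. Thus there is only one composition factor.

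Finally, the fiber of $\bigwedge\xi_-$ has character $(1+\epsilon^{-2})\,\epsilon^{1-n}(\det V')^{-1}\bigwedge(\epsilon\otimes V')$. For $j\ll0$, Bott's theorem shows that $U_jL(S)$ is concentrated in degree $n-1$, with the character of $D_{j+1}L(S)\oplus D_{j-1}L(S)$.
\end{proof}

\begin{proposition}\label{prop:remove}
In each statement below, the complex on the left belongs to $\cC_n$.
\begin{enumerate}
\item If $M$ has no peaks $\ge j$, then $[D_jM:L(S\langle j\rangle)]=t^{n-1}[M:L(S)]$.
\item If $M$ has no peaks $\le j$ and $j<\min S$, then $[U_{j+1}M:L(S\cup\{j\})]=t^{n-1}[M:L(S)]$.
\item If $M$ has no peaks $\ge0$ and $\tau\ge1$, then
\[
[D_0\cdots D_\tau M:\bC]=t^{n-1-\tau}\,[D_0\cdots D_{\tau-1}(R_1\otimes M):\bC].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The complex $D_{j-1}M$ has no peak at $j+1$. So (T2) and Proposition~\ref{prop:leibniz}(a) show that the left side is unchanged when $j$ is replaced by $j+1$. Let $j\to\infty$ and use Lemma~\ref{lem:far}.

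(b) By (T2) and Proposition~\ref{prop:leibniz}(b), the left side is unchanged when $j$ is replaced by $j-1$. Let $j\to-\infty$.

(c) Let $S=[-1,n-3]$, so that $L(S)=R_{-1}$ and $L(S\langle0\rangle)=\bC$. For $0\le j\le\tau$ put
\[
Y_j=D_{-1}\cdots D_{j-2}\,D_j\cdots D_\tau M\cong t^{-j}D_jM_j,
\]
where $M_j$ is obtained by omitting $D_j$. Suppose $j<\tau$. Then $j$ is not a peak of $M_j$, and $D_{j+1}M_j=0$. Hence $\Theta_j\rH^*(Y_j)\cong\rH^*(Y_{j+1})$. By (T2), $[Y_0:\bC]=[Y_\tau:L(S\langle\tau\rangle)]$, and this equals $t^{n-1-\tau}[M_\tau:R_{-1}]$ by (a). Now twist by $R_1$.
\end{proof}

\section{The representations $E(u,v)$}\label{s:core}

\subsection{Statement of results}

Fix integers $0\le u\le n$ and $1\le v\le n$ with $u+v\ge n$. We exclude the case where $u=v=n$ is even. We use the following notation.
\begin{itemize}
\item $q=n-v$, $\tau=n-1-u$, $N=u+v-n$, and $\ell(u,v)=\lfloor\min(N,v-1)/2\rfloor$.
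\item For $0\le a\le q+1$ and $0\le b\le\max(\tau,0)$, we let $L(a,b)$ be the simple module with highest weight
\[
\big((b-a)^{n-\tau+b-a},\,(-a)^{\tau-b},\,(-q-1)^a\big),
\]
where exponents denote repetition. For $b=0$ this means $((-a)^{n-a},(-q-1)^a)$.
\item Given $(a,b)$, put $u'=u-a$ and $v'=v-b$. The pair is \emph{allowed} if $u'$ is even, or if $u'$ is odd, $v'$ is even and $v'\le u'+1$. In that case put
\[
l(a,b)=\Big\lfloor\frac{\min(u',v'-1)}2\Big\rfloor,\qquad
e(a,b)=\frac{uv-u'v'}2+\begin{cases}0&u'\text{ even},\\ v'-1&u'\text{ odd}.\end{cases}
\]
\item With $\mathbf U_q=U_{-1}U_{-2}\cdots U_{-q}$, define $C=C_n(u,v)\in\cC_n$ by
\[
C=\begin{cases}D_0D_1\cdots D_\tau\mathbf U_qR^N_{-1}&u<n,\\
\mathbf U_qR^v_{-1}&u=n,\ v\text{ odd},\\
\mathbf U_qD_{-2}R^{v-1}_{-1}&u=n,\ v\text{ even}.\end{cases}
\]
\end{itemize}

\begin{theorem}\label{thm:core}
There is a $\nu\in\frac12\bZ$ such that
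\[
[C]=t^\nu\sum_{(a,b)\ \mathrm{allowed}}t^{e(a,b)}\prod_{\ell(u,v)<i\le l(a,b)}(1+t^{4i-1})\ [L(a,b)].
\]
If $u<n$, then $\nu=uv/2-\sigma(N)$, where $\sigma(N)=\binom N2$ for $N$ even and $\sigma(N)=\binom{N+1}2$ for $N$ odd.
\end{theorem}

When $uv$ is even, the $e(a,b)$ and $\nu$ are integers, and we define the graded representation
\[
E(u,v)=\rH^*(t^{-\nu}C).
\]

\subsection{Proof of Theorem~\ref{thm:core}: part 1}

We first identify the possible composition factors and settle the case $u=n$.

\begin{lemma}\label{lem:peaks}
For $y\in\{0,-1\}$, each composition factor of $D_0\cdots D_\tau\mathbf U_qR^N_y$ is some $L(a,b)$.
\end{lemma}

\begin{proof}
Put $\tau'=\max(\tau,0)$. We use Proposition~\ref{prop:leibniz} to show that no $j\notin\{-q-1,0,\tau'\}$ is a peak. This is immediate if $j<-q-1$ or $j>\tau'$. If $0<j<\tau$, reorder the word so that the complex is a shift of $D_jM$. Then $j$ is not a peak of $M$, and $D_{j\pm1}M=0$.

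If $-q\le j\le-1$, reorder so that $U_j$ comes first. Then $j$ is not a peak of $U_jR_y$; for $y=j$ this is Proposition~\ref{prop:cones}(c). Every later partial product is killed by $U_j$, so no later letter creates a peak at $j$.

A set with peaks in $\{-q-1,0,\tau'\}$ is a union of initial segments of $[-q-1,-1]$, $[0,\tau'-1]$ and $[\tau',\infty)$. If the first two have sizes $a$ and $\tau'-b$, then the corresponding simple module is $L(a,b)$.
\end{proof}

\begin{proposition}\label{prop:sym}
For $v\ge1$ and $-q-1\le y\le0$ we have
\[
[\mathbf U_qR^v_y]=\sum_{\substack{0\le a\le q+1\\ a\equiv y+q\ (2)}}t^{v(y+q+a)/2}[L(a,0)].
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:moves}(a), the statement depends only on the parity of $y$. Taking $y\in\{-q,-q-1\}$, Lemma~\ref{lem:center} gives the coefficient of $L(0,0)=\bC$. Now take $y\in\{0,-1\}$, so that Lemma~\ref{lem:peaks} applies. The case $q=0$ is clear. For $a,q\ge1$, Proposition~\ref{prop:remove}(b) gives
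\[
[\mathbf U_qR_y:L(a,0)]=t^{1-q}\,t^{n-1}[\mathbf U_{q-1}R_y:L(a-1,0)].
\]
Since $n-q=v$, the result follows by induction.
\end{proof}

This proves the theorem for $u=n$ and $v$ odd. If $u=n$ and $v$ is even, then $C$ is the cone of a map $t^{v/2}\mathbf U_qR^v_{-1}\to\mathbf U_qR^v_{-2}$. These two complexes have no common composition factor. So $L(a,0)$ occurs exactly once in $C$. It occurs in degree $v(q+a-2)/2$ if $u'$ is even, and in degree $v-1$ higher than this if $u'$ is odd, as required.

\subsection{Proof of Theorem~\ref{thm:core}: part 2}

Now let $u<n$, so that $\tau\geq0$, $u=N+q$ and $v=N+\tau+1$. Write $\mu_{a,b}(\tau,q,N)=[C:L(a,b)]$.

\begin{lemma}\label{lem:rec}
We have the following:
\begin{enumerate}
\item If $b\ge1$, then $\mu_{a,b}(\tau,q,N)=t^u\mu_{a,b-1}(\tau-1,q,N)$.
\item If $a,q\ge1$, then $\mu_{a,b}(\tau,q,N)=t^v\mu_{a-1,b}(\tau,q-1,N)$.
\item If $\tau,q\ge1$, then $\mu_{0,0}(\tau,q,N)=\gamma\cdot\mu_{0,0}(\tau-1,q-1,N+1)$, where $\gamma=t^{2N+1}$ for $N$ even and $\gamma=1+t^{2N+1}$ for $N$ odd.
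\end{enumerate}
\end{lemma}

\begin{proof}
For (a), move $D_\tau$ to the left, which introduces the factor $t^{-\tau}$, and apply Proposition~\ref{prop:remove}(a). For (b), move $U_{-q}$ to the left, which introduces $t^{1-q}$, and apply Proposition~\ref{prop:remove}(b).

For (c), put $F=D_0\cdots D_\tau U_{-2}\cdots U_{-q}$ and $F'=D_0\cdots D_{\tau-1}\mathbf U_{q-1}$. Then
\[
C\cong t^{1-q}F\,\Cone(\det g\colon t^{N+1}R^{N+1}_{-2}\to R^{N+1}_0).
\]
If $M\in\cC_{N+1}$ has no peaks $\ge0$, then neither does $U_{-2}\cdots U_{-q}M$. So Proposition~\ref{prop:remove}(c) gives
\[
[t^{1-q}FM:\bC]=t^{N+1}[F'(R_1\otimes M):\bC].
\]

If $N$ is even, then $D_0$ kills $R_0^{N+1}$. We may replace the cone by $M=t^NR_{-2}$, and the claim follows.

If $N$ is odd, then $D_0$ inverts the Pfaffian map from $R_0$ to $R_{-1}$. We may replace the cone by
\[
M=\Cone(\Pf\cdot\det g\colon t^{N+1}R_{-2}\to t^{-(N+1)/2}R_{-1}).
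\]
Since $\tau\ge1$, the word $F'$ also contains $D_0$. Composing with the same Pfaffian map once more, and using \eqref{eq:proj}, we get $F'(R_1\otimes M)\cong t^{-N-1}K_{(N+1)/2}\otimes F'R_{-1}$. This gives the claim.
\end{proof}

The formula in Theorem~\ref{thm:core} satisfies these recursions. Indeed, its coefficient of $L(a,b)$ is $t^{uv-\sigma(N)}$, times a function of $(u',v')$, times the product of the $1+t^{4i-1}$ over $N<2i\le\min(u',v'-1)$. None of the recursions changes $(u',v')$, and $\sigma(N+1)-\sigma(N)$ is $2N+1$ for $N$ even and $0$ for $N$ odd.

It remains to check the cases to which no recursion applies. In these, $b=0$ and the product is empty.

\medskip
\textbf{Case 1: $q=0$ and $N$ is even.} Here $C\cong t^{N(\tau+2)/2}D_0\cdots D_\tau R^N_{\tau+1}$ and $L(1,0)=R_{-1}$. Lemma~\ref{lem:center} gives $\mu_{0,0}=t^{N(\tau+2)/2}$ and $\mu_{1,0}=0$.

\textbf{Case 2: $q=0$ and $N$ is odd.} Writing $R^N_{-1}=D_{-1}R_0^{N-1}$, we find
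\[
C\cong t^{(N+1)(\tau+1)/2}D_{-1}D_0\cdots D_\tau R^{N-1}_{\tau+1}.
\]
Lemma~\ref{lem:center}, twisted by $R_{-1}$, gives $\mu_{1,0}=t^{(N+1)(\tau+1)/2}$. If $\tau\ge1$, then $0$ is not a peak, as in Lemma~\ref{lem:peaks}, so $\mu_{0,0}=0$.

\textbf{Case 3: $\tau=a=0$.} Here $v=N+1$ and $C=\mathbf U_qD_0R^N_{-1}$, and we use Proposition~\ref{prop:sym}. If $N$ is even, then $D_0R^N_{-1}\cong t^NR^v_0$. So $\mu_{0,0}=t^{N+vq/2}$ for $q$ even, and $\mu_{0,0}=0$ for $q$ odd. If $N$ is odd, then $D_0R^N_{-1}$ has cohomology $t^{v/2}R_{-1}\oplus t^{v-1}R_0$, by Case~2 and Proposition~\ref{prop:cones}(b). So $\mu_{0,0}=t^{vq/2}$ for $q$ odd, and $\mu_{0,0}=t^{v-1+vq/2}$ for $q$ even.
\medskip

Each of these values agrees with the stated formula. This completes the proof of Theorem~\ref{thm:core}.

\section{Cohomology of periplectic flag supervarieties}\label{s:flag}

\subsection{Statement of results}

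The notation below is used throughout this section.
\begin{itemize}
\item $X$ is the supervariety of isotropic flags in $\bV$ of dimensions $r_1|s_1<\dots<r_k|s_k$, where $r_k+s_k\le n$. We put $r_0=s_0=0$.
\item $m=n-r_k-s_k$ and $c_i=\min(r_i-r_{i-1},s_i-s_{i-1})$. We put $m'=m+2\sum c_i$ and $l_0=\lfloor m'/2\rfloor$.
\item $\delta_i=r_i-s_i$ for $0\le i\le k$. We put $p=\max\delta_i$, $q=-\min\delta_i$ and $v=n-q$. We let $u_0$ be the even element of $\{n-p-1,n-p\}$ and $u_1$ the odd one.
\item $X$ is \emph{monotone} if the sequence $\delta_0,\dots,\delta_k$ is weakly monotone. It is \emph{special} if $m$ is even and $\delta_k=-q$. It is \emph{orthogonal} if it is both monotone and special.
\item For $l\ge l_0$, let $A(l)=\rH^*_{\sing}(\Sp(l)/K,\bC)$. Here $\Sp(l)$ is the compact symplectic group of rank $l$, and $K=\prod_i\mathrm U(c_i)\times\Sp(\lfloor m/2\rfloor)$. By \cite{Bo}, its Poincar\'e polynomial is
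\[
\mathsf P_l(t)=\frac{\prod_{\lfloor m/2\rfloor<i\le l_0}(1-t^{4i})}{\prod_i\prod_{j=1}^{c_i}(1-t^{2j})}\prod_{l_0<i\le l}(1+t^{4i-1}).
\]
\item For $m$ even, let $A^+$ and $A^-$ be the $\pm1$-eigenspaces of a reflection on the singular cohomology of $\mathrm O(m')/(\prod_i\mathrm U(c_i)\times\mathrm O(m))$.
\end{itemize}

\begin{theorem}\label{thm:main}
We have the following isomorphisms of graded $G$-representations, where $G$ acts trivially on $A(l)$.
\begin{enumerate}
\item If $X$ is not special, then $\rH^*(X,\cO_X)\cong A(\ell(u_0,v))\otimes E(u_0,v)$.
\item If $X$ is special but not orthogonal, then
\[
\rH^*(X,\cO_X)\cong \big(A(\ell(u_0,v))\otimes E(u_0,v)\big)\ \oplus\ t^m\big(A(\ell(u_1,v))\otimes E(u_1,v)\big).
\]
\end{enumerate}
The composition factors of each tensor product are given by
\[
[A(\ell(u,v))\otimes E(u,v)]=\sum_{(a,b)\ \mathrm{allowed}}t^{e(a,b)}\,\mathsf P_{l(a,b)}(t)\,[L(a,b)].
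\]
\end{theorem}

The orthogonal flags are covered by the next theorem. Every Grassmannian is monotone. For $X$ monotone, put $\delta=\delta_k$. Let $X_0$ be the isotropic Grassmannian of dimension $\delta|0$ if $\delta>0$, and of dimension $0|{-\delta}$ otherwise. Put $T=\rH^*(X_0,\cO_{X_0})$. If $X$ is orthogonal, also put $T^-=t^{v/2}\rH^*(X_0,\mathcal L)$, where $\mathcal L$ comes from the character $R_{-1}$ of the Levi factor $G_v$.

\begin{theorem}\label{thm:mono}
Suppose that $X$ is monotone. We have the following:
\begin{enumerate}
\item If $X$ is not orthogonal, then $\rH^*(X,\cO_X)\cong A(l_0)\otimes T$ as $G$-equivariant graded algebras, and the algebra of invariants is $A(l_0)$.
\item If $X$ is orthogonal, then the algebra of invariants is $A^+$, and
\[
\rH^*(X,\cO_X)\cong (A^+\otimes T)\oplus(A^-\otimes T^-)
\]
as $G$-equivariant graded modules over $A^+\otimes T$. If $v>0$, then $T$ and $T^-$ are the sums of the $t^{av/2}L(a,0)$ over the even and the odd $a\in[0,q+1]$, respectively. If $v=0$, then $A^-=0$ and $T=\bigwedge(\Sym^2V^*)$.
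\item If $-n<\delta<n-1$, then $\rH^*(X,\cO_X)$ is semisimple.
\end{enumerate}
\end{theorem}

\subsection{Balanced flags}

We call $X$ \emph{balanced} if all $\delta_i$ vanish. In that case $m'=n$.

\begin{proposition}\label{prop:bal}
Suppose that $X$ is balanced. If $m$ is odd, then $\RG(X,\cO_X)\cong A(l_0)\otimes R_0$. If $m$ is even, then
\[
\RG(X,\cO_X)\cong (A^+\otimes R_0)\oplus (A^-\otimes t^{m'/2}R_{-1}),
\]
and we have isomorphisms of graded vector spaces
\begin{equation}\label{eq:Apm}
A(l_0)\cong A^+\oplus t^{m'}A^-,\qquad t^mA(l_0)\cong t^{m'}A^+\oplus A^-.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $n>0$. By Lemma~\ref{lem:kappa}, the only possible peaks are $0$ and $-1$. So all composition factors are characters. We compute $\Phi=\Phi(\RG(X,\cO_X))$ and apply Lemma~\ref{lem:formal}(a).

The determinant is trivial on a cocharacter defining the flag. By \eqref{eq:HS}, $\Phi$ is the ring of polynomials on the odd part of $\prod_i\mathfrak{gl}(c_i|c_i)\times\operatorname{Lie}(G_m)$ that transform by powers of $\det$. Write $(f_i,g_i)$ for the odd coordinates of the $i$th factor, and $(f_0,g_0)$ for those of $G_m$. Products over $i$ below exclude $i=0$.

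The weight zero part $B$ of $\Phi$ is generated by the coefficients of the characteristic polynomials of the $f_ig_i$ and of $f_0g_0$. The eigenvalues of $fg$ are those of $f_0g_0$ together with those of the $\pm f_ig_i$. Thus $\Lambda^0_n\to B$ is the restriction map from the cohomology of the classifying space of $\Sp(l_0)$ to that of $K$. By \cite{Bo}, it is free, with fiber $A(l_0)$. We also have
\[
\det g=\pm\det g_0\prod(\det g_i)^2,\qquad \Pf=\pm\Pf(f_0)\prod\det f_i\quad(m\text{ even}).
\]
If $m$ is odd, then $\Phi=B[\det g]$, and we are done.

Suppose $m$ is even. Put $\zeta=\Pf(f_0)\det g_0\prod\det g_i$, which has weight $-1$ and degree $m+n/2$. The part of $\Phi$ of weight $y\ge0$ is $B\Pf^y$. For $h\ge0$, the parts of weights $-2h$ and $-2h-1$ are $B(\det g)^h$ and $B\zeta(\det g)^h$.

Adjoin to $B$ an element $\beta$ with $\beta^2=\det(f_0g_0)$, and put $\eta=\beta\prod\det(f_ig_i)$. Then $B\oplus B\beta$ is the $\mathrm{SO}(n)$-equivariant cohomology of $\mathrm O(n)/(\prod\mathrm U(c_i)\times\mathrm O(m))$, and $\eta$ is the Euler class up to a scalar. So $B\oplus B\beta$ is free over $\Lambda^0_n[\eta]$, with fiber $A^+\oplus A^-$. Choosing homogeneous lifts, we get
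\[
B=(A^+\oplus A^-\eta)\otimes\Lambda^0_n,\qquad B\beta=(A^+\eta\oplus A^-)\otimes\Lambda^0_n .
\]
This proves \eqref{eq:Apm}. Now identify $B\beta$ with $B\zeta$. Up to signs, $\eta$ becomes $\Pf\cdot\det g$, and multiplication by $\eta$ on $B\beta$ becomes multiplication by $\Pf$. The displayed equalities then say that $(A^+\oplus A^-)\otimes\Lambda_n\to\Phi$ is bijective in weights $0$ and $-1$. Multiplying by powers of $\Pf$ and $\det g$ gives all other weights.
\end{proof}

\subsection{Normal forms}

Consider a complex $FR^{2l}_y\in\cC_n$, where $F$ is a word. Let $W_j$ be the subword of letters with subscript $j$. By Proposition~\ref{prop:comm}, the $W_j$ determine $F$ up to shift. Given $q\geq 0$, we call $FR_y^{2l}$ \emph{admissible} if there is an interval $I=[\alpha,\beta]$ with the following properties.
\begin{itemize}
\item Each $W_j$ alternates. Its first letter is $D_j$ if and only if $j\in I$, and its last letter is $U_j$ if and only if $-q\le j<0$.
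\item No $D_j$ with $j<\alpha$ occurs, and the $j$ for which $W_j$ is nonempty form an interval.
\item We have $-q-1\le\alpha\le\min(\beta,0)$ and $\alpha-1\le y\le\beta+1$.
\end{itemize}
By Corollary~\ref{cor:moves}(a), changing $y$ within this range only shifts the complex. Let $\omega$ be the largest subscript in $F$, and let $\tau\in\{\omega,\omega+1\}$ have the parity of $\beta$. We call $u=n-1-\tau$ the \emph{type} of the complex.

\begin{proposition}\label{prop:reduce}
If $FR^{2l}_y$ is admissible of type $u$, and $v=n-q$, then $l\le\ell(u,v)$ and
\[
FR^{2l}_y\sim K_{l+1}\otimes\cdots\otimes K_{\ell(u,v)}\otimes C_n(u,v).
\]
\end{proposition}

\begin{proof}
We repeatedly apply the first available move in the list below. Each move uses Corollary~\ref{cor:moves} and produces another admissible complex.

(1) Suppose that $j\in I$ and $W_j$ has length at least $3$. Delete its first two letters, replace $l$ by $l+1$, and factor out $K_{l+1}$. Corollary~\ref{cor:moves}(c) applies, since the new $W_j$ begins with $D_j$.

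(2) Suppose that $\alpha\le-2$ and $\beta\ge\alpha+2$, and put $j=\alpha+1$. Then $W_j=U_jD_j$. Delete these letters as in (1); this time $D_{j-1}$ and $D_{j+1}$ invert the Pfaffian maps. Then replace $D_{j-1}D_{j+1}R_j$ by $U_jD_{j+1}R_j$. The new interval is $[\alpha+2,\beta]$.

(3) Suppose that $j=\beta+1$ and $W_j$ has length at least $2$. Replace $D_{j-1}U_jR_j$ by $D_{j-1}D_{j+1}R_j$. The new interval is $[\alpha,\beta+2]$.

(4) Suppose that $j=\beta+1$ and $W_j=U_j$. Then $\beta\le-2$, and $I$ has at most two elements since (2) is unavailable. Replace $D_{j-1}U_jR_j$ by $U_jD_{j+1}R_j$. If $\alpha=\beta-1$, then $W_\beta$ has become $U_\beta$, and we continue as follows. Use $D_{\beta+2}$ to change $R_{\beta+1}$ to $R_{\beta+2}$, use $U_{\beta+1}$ to change this to $R_\beta$, and make the same replacement with $j=\beta$. In both cases the new interval is $[\alpha+2,\beta+2]$.

Each move increases $l$ or $\beta$, and both are at most $n$, so the process stops. The parity of $\beta$ never changes. The number $\omega$ changes only when $\omega=\beta+1$, and it then becomes $\beta+2$. So $\tau$ is preserved.

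At the end, $W_{\beta+1}$ is empty, so $\beta=\omega=\tau\ge-1$. The words $W_j$ with $j\in I$ have length at most $2$, and either $\alpha\in\{-1,0\}$ or $I=[-2,-1]$. Since $D_{-1}R_0^{2l}=R_{-1}^{2l+1}$, the remaining complex is a shift of $C_n(u,v)$, and the final value of $l$ is $\ell(u,v)$.
\end{proof}

Now fix $l$. When $uv$ is even, put
\[
\cH(u)=\rH^*(K_{l+1}\otimes\cdots\otimes K_{\ell(u,v)})\otimes E(u,v).
\]
By the K\"unneth formula, an admissible complex of type $u$ has a unique shift whose cohomology is $\cH(u)$. We call that shift \emph{normalized}.

In the rest of this subsection, $w$ is a path from $z$ to $0$ with highest vertex $p$ and lowest vertex $-q$. We assume that $wR^m_z\in\cC_n$, and we put $l=\lfloor m/2\rfloor$.

\begin{corollary}\label{cor:generic}
If $m$ is odd or $z>-q$, then $wR^m_z$ is normalized of type $u_0$.
\end{corollary}

\begin{proof}
If $m$ is even, the complex is admissible with $I=[-q,z-1]$. If $m$ is odd, write $R^m_z=D_zR^{m-1}_{z+1}$ and take $I=[-q,z]$. In both cases $\tau\in\{p-1,p\}$ and $\tau\equiv z+m-1\equiv n-1\pmod 2$, so the type is $u_0$. The trivial representation first occurs in $\cH(u_0)$ in degree $0$. The same is true of $wR_z^m$, which computes the cohomology of a structure sheaf by \eqref{eq:path}.
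\end{proof}

\begin{lemma}\label{lem:normalize}
Let $v=n-q$ be even, with $q\ge1$. Let $M\in\cC_{n-1}$ be a shift of an admissible complex of type $u-1$, for the parameter $q-1$. Then $t^{1-(n+q)/2}U_{-q}M$ is a shift of an admissible complex of type $u$, for the parameter $q$. It is normalized if and only if $M$ is.
\end{lemma}

\begin{proof}
The first claim follows from the definitions. By Proposition~\ref{prop:remove}(b), we have $[U_{-q}M:L(a+1,b)]=t^{n-1}[M:L(a,b)]$. Raising $n$, $u$ and $a$ by one fixes $(u',v')$ and raises $e(a,b)$ by $v/2$. Finally, $n-1-v/2=(n+q)/2-1$.
\end{proof}

\begin{proposition}\label{prop:special}
Suppose that $m$ is even, $z=-q$, and $w$ contains some $D_j$. Then there are normalized complexes $M_0$ and $M_1$, of types $u_0$ and $u_1$, such that
\[
wR^m_z\cong M_0\oplus t^mM_1,\qquad t^{m/2}wR^m_{z-1}\cong t^mM_0\oplus M_1 .
\]
\end{proposition}

\begin{proof}
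The path begins with $U_z$ and has $(n-m+q)/2$ upward steps. In particular, $v$ is even. We argue by induction on its length.

\textbf{Case 1: the path returns to $z$.} Write $w=w_2D_zw_1U_z$, where all subscripts in $w_1$ exceed $z$. Let $h$ be the number of downward steps of $w_1$, which is also its number of upward steps. Then $w\cong t^{-h}w_2w_1D_zU_z$. Proposition~\ref{prop:split} gives the two decompositions, with
\[
M_0=w_2D_zw_1R^{m+1}_{z+1},\qquad M_1=t^{m/2+1+h}\,w_2D_{z-1}D_zw_1R^m_{z+1}.
\]
By Corollary~\ref{cor:generic}, $M_0$ is normalized of type $u_0$. The complex $M_1$ is a shift of an admissible complex with $I=[z-1,z]$, of type $u_1$. Moving $U_{z-1}$ past the upward steps of $w_2$ gives
\[
t^{-(n+q)/2}U_{z-1}M_1\cong w_2U_{z-1}D_{z-1}D_zw_1R^m_{z+1}.
\]
Corollary~\ref{cor:generic} applies to the path on the right. So $M_1$ is normalized, by Lemma~\ref{lem:normalize} for $(n+1,q+1)$.

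\textbf{Case 2: the path does not return to $z$.} Then $q\ge1$ and $w=w'U_z$, where $w'$ satisfies the hypotheses with $(n-1,q-1)$ in place of $(n,q)$. Let $M'_0$ and $M'_1$ be its normalized complexes, and put $F=t^{1-(n+q)/2}U_z$. Counting upward steps gives $w\cong t^{m/2}Fw'$. Using Corollary~\ref{cor:moves}(a) for the second isomorphism, we get
\[
wR_z\cong F(t^{m/2}w'R_z),\qquad t^{m/2}wR_{z-1}\cong t^{-m/2}wR_{z+1}\cong F(w'R_{z+1}).
\]
By Lemma~\ref{lem:normalize}, we can take $M_0=FM'_1$ and $M_1=FM'_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proofmain}

We call the dimensions of the successive quotients of a flag its \emph{blocks}. By \cite[Theorem 1.2(a)]{SS1}, the Grassmannians of subspaces of dimension $d|0$ and of dimension $c|c$ in $\bC^{c+d|c}$ both satisfy $\RG(\cO)=\bC$. So a block $c+d|c$ can be split into the blocks $d|0$ and $c|c$, in either order, without changing the equivariant algebra $\rH^*(X,\cO_X)$. A block $d|0$ can likewise be split into $d$ blocks $1|0$. The same statements hold with the parities reversed.

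By splitting and merging blocks, we may therefore assume that the flag begins with blocks $1|0$ and $0|1$, and ends with the blocks $c_1|c_1,\dots,c_k|c_k$. The first part defines a path $w$ from $z=\delta_k$ to $0$, with extreme vertices $p$ and $-q$. The second part defines a balanced flag supervariety $Y$ for $G_{m'}$. By \eqref{eq:path},
\[
\RG(X,\cO_X)\cong w(R_z\otimes\RG(Y,\cO_Y)).
\]
We apply Proposition~\ref{prop:bal}, and then the results of the previous subsection with $m'$ in place of $m$, so that $l=l_0$.

If $m$ is odd, Corollary~\ref{cor:generic} shows that the cohomology is $A(l_0)\otimes\cH(u_0)$. Suppose that $m$ is even and $z>-q$. Then $W_{z-1}$ begins with $D_{z-1}$, so $t^{m'/2}wR_{z-1}\cong t^{m'}wR_z$. The cohomology is $(A^+\oplus t^{m'}A^-)\otimes\cH(u_0)$, which is again $A(l_0)\otimes\cH(u_0)$ by \eqref{eq:Apm}.

If $X$ is special but not orthogonal, then Proposition~\ref{prop:special} applies. The cohomology is
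\[
(A^+\oplus t^{m'}A^-)\otimes\cH(u_0)\ \oplus\ (t^{m'}A^+\oplus A^-)\otimes\cH(u_1),
\]
which is $A(l_0)\otimes(\cH(u_0)\oplus t^m\cH(u_1))$ by \eqref{eq:Apm}.

The formula for $\mathsf P_l$ shows that $A(l_0)\otimes\cH(u)\cong A(\ell(u,v))\otimes E(u,v)$. This proves (a) and (b), and the last assertion follows from Theorem~\ref{thm:core}. \qed

\subsection{Proof of Theorem~\ref{thm:mono}}

As in \S\ref{ss:proofmain}, we may assume that $X=G/P$ fibers over $X_0$ with balanced fiber $Y$. If $m$ is even and $\delta>0$, move one block $1|0$ to the end of the flag and delete it. By Proposition~\ref{prop:cones}(a), this does not change the cohomology algebra. It does not change $A(l_0)$, and the same argument shows that it does not change $T$. So in (a) we may assume that $m$ is odd.

We use the notation from the proof of Proposition~\ref{prop:bal}, applied to $Y$. By \eqref{eq:HS} we have $\rH^*(P,\bC)=B$, which gives an algebra map $B\to\rH^*(X,\cO_X)^G$. It kills the $\chi_i$, since these are restrictions of classes of positive degree on $G$. So it factors through $A(l_0)$. If $m$ is odd, then $A(l_0)$ restricts isomorphically to $\rH^*(Y,\cO_Y)$. By the Leray--Hirsch argument, the product map $A(l_0)\otimes T\to\rH^*(X,\cO_X)$ is an isomorphism.

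Now let $X$ be orthogonal, so that $m'=v$. The case $v=0$ is clear, so assume $v>0$. The Pfaffian class of $G_v$ defines an invariant element of $\rH^*(X_0,\mathcal L)$, which vanishes by Lemma~\ref{lem:center}. Hence the maps
\[
B\to\rH^*(X,\cO_X),\qquad B\zeta\to\rH^*(X,\mathcal L^{-1})
\]
kill $\zeta\Pf$ and $\Pf\cdot\det g$, respectively. They therefore factor through $A^+$ and $A^-$. The decomposition in Proposition~\ref{prop:bal} is given by these classes. So cup product gives the isomorphism in (b), and it is linear over $A^+\otimes T$. The description of $T$ and $T^-$ is Proposition~\ref{prop:sym}.

In both cases, Lemma~\ref{lem:center} shows that $T^G=\bC$ and $(T^-)^G=0$, which identifies the invariants. For (c), it suffices to see that each graded piece of $T$ and $T^-$ is simple or zero. For $\delta\le0$ this is Proposition~\ref{prop:sym}. For $\delta>0$, Theorem~\ref{thm:main} gives $[T]=\sum_bt^{bu_0/2}[L(0,b)]$, and $u_0\ge2$. \qed

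\begin{remark}\label{rmk:compare}
The scalars in $\GL(V)$ split the filtration of $\cO_{X_0}$. The geometric method \cite[Theorem 5.1.2, \S\S 6.3, 6.4]{We} therefore gives $T^i=\bigoplus_j\Tor_j(\cO_Z,\bC)_{i+j}$ as a representation of $\GL(V)$. Here $Z$ is the variety of skew-symmetric ($\delta>0$) or symmetric ($\delta\le0$) matrices of rank at most $n-|\delta|$, and Tor is taken over the ambient polynomial ring. In the orthogonal case, $T\oplus T^-$ is obtained in the same way from the double cover $Z'$ of \cite[\S\S 4.1, 5.3]{SS2}. The periplectic action on these linear strands, and its irreducibility, are due to Sam \cite{Sa1}.

If $m=0<m'$, then $\beta$ is a unit of degree zero, so $A^-\cong A^+$. Thus the case $k=1$, $m=0$ of Theorem~\ref{thm:mono} recovers \cite[Theorem 5.1]{SS2}. If $X$ is orthogonal and $0<m<m'$, then \eqref{eq:Apm} gives $\dim A^-/\dim A^+=(m'-m)/(m'+m)$. This lies strictly between $0$ and $1$, so $\rH^*(X,\cO_X)$ is not free over its invariants. The smallest example is the Grassmannian of isotropic $1|1$-dimensional subspaces for $n=4$.
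\end{remark}

\subsection{A non-semisimple example}

\begin{proposition}\label{prop:nonss}
Let $n\ge4$ be even, and let $X$ parametrize isotropic flags of dimensions $0|1<2|1$. Then $\rH^{2n-5}(X,\cO_X)$ is not semisimple.
\end{proposition}

\begin{proof}
Here $p=q=1$, $m=n-3$, $u_0=n-2$ and $v=n-1$. By Theorem~\ref{thm:main}, the class of the cohomology is
\[
(1+t^{2n-5})[\bC]+t^{n/2-1}[R_1]+t^{n-1}[R_{-2}]+t^{3n/2-3}[L(2,1)]+t^{2n-5}[L(1,1)].
\]
So $\rH^{2n-5}$ is the top cohomology group, and it has a trivial composition factor. If it had a trivial quotient, there would be a nonzero map $\RG(X,\cO_X)\to t^{2n-5}\bC$.

Now $\RG(X,\cO_X)=U_{-1}D_{-1}D_0D_1R_2^{n-4}$ is a shift of $D_1M$ for some $M$. By \eqref{eq:serre}, such a map would give a nonzero class in $\rH^*(G,D_{-1}M^*)$. But $D_{-1}M^*$ is induced from a complex on which $\GL(1)\subset P_+$ acts with weight $-1$, so this group vanishes by \eqref{eq:HS}.
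\end{proof}

\end{document}
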